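\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sph{\mathbb{S}^{N-1}}
\def\W{\mathcal{W}}
\let\mc=\mathcal

\begin{document}
\title{\bf Reaction-diffusion equations in periodic media: location of bistable fronts up to a bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study bistable reaction-diffusion-advection equations in periodic media, starting from the indicator function of a thick set of arbitrary shape, bounded or not. To the medium we associate a geometric law of motion, made of the speed of the pulsating fronts and of an effective curvature term. When the speed is a uniformly convex function of the direction, we prove that the upper-level sets of the solution stay at bounded distance from the sets evolved by this law. This holds for all large times, in every dimension, and through all singularities of the evolution. Without any convexity, the distance is $O(t^{3/7}\ln^2t)$. The proofs compare the two evolutions after a dilation by the Wulff shape, whose size is made to grow and then to shrink.
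\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper deals with the position at large time of the level sets of the solutions of
\begin{equation}\label{main}
\partial_tu=\dv(A(x)\nabla u)+q(x)\cdot\nabla u+f(x,u),\qquad t>0,\ x\in\R^N,
\end{equation}
with $N\ge2$. The following assumptions are in force everywhere. The coefficients are of class $C^\infty$ and $\Z^N$-periodic in $x$, the matrix $A=(a_{ij})$ is symmetric positive definite, the field $q$ has zero divergence and zero average, and $f(\cdot,0)=f(\cdot,1)=0$. The initial datum is $u_0=\mathbbm{1}_U$ for a Borel set $U$, so that $0\le u\le1$. For $\lambda\in(0,1)$, we set
$$E_\lambda(t):=\{x\in\R^N:u(t,x)>\lambda\}.$$

For bounded $U$, it is known that $E_\lambda(t)/t$ approaches the Wulff shape
$$\W_0=\{x\in\R^N: x\cdot e<c^*(e)\hbox{ for all }e\in\Sph\}$$
of the speeds $c^*(e)$ of the pulsating fronts \cite{AW,FG,R,W}. Unbounded sets were treated by Hamel and Rossi \cite{HR} in homogeneous media, and by Guo, Hamel and Rossi \cite{GHR} in periodic media. The latter authors prove the Huygens principle
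\begin{equation}\label{huy}
d_H\big(E_\lambda(t),\,U+t\W_0\big)=o(t)\quad\hbox{as }t\to+\infty,
\end{equation}
where $d_H$ is the Hausdorff distance, provided that every hyperplane $\{x\cdot e=c^*(e)\}$ touches $\overline{\W_0}$. They also observe that \eqref{huy} fails for half-spaces when this condition is violated, which happens for some bistable equations \cite{DG,GR2}.

Two questions remain. Where is the front, within the margin $o(t)$? And which law does it follow when the Huygens principle fails? We address both for bistable reactions.

\subsection{Main hypotheses}

\begin{definition}
A pulsating front with direction $e\in\Sph$ and speed $c^*(e)$ is a solution of \eqref{main} in $\R\times\R^N$, with values in $(0,1)$, of the form $\Phi_e(x,x\cdot e-c^*(e)t)$, where $\Phi_e(x,z)$ is $\Z^N$-periodic in $x$ and $\Phi_e(\cdot,-\infty)=1$, $\Phi_e(\cdot,+\infty)=0$ uniformly.
\end{definition}

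\begin{hypothesis}\label{H1}
One has $\partial_sf(\cdot,0)<0$ and $\partial_sf(\cdot,1)<0$ in $\R^N$, and in each direction $e$ there is a pulsating front with $c^*(e)>0$.
\end{hypothesis}

This is the strongly bistable case of \cite{GHR}. We refer to \cite{D,GR1,X} for conditions ensuring the existence of the fronts. Write $d(x,U)$ for the distance from $x$ to $U$, $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $U_\rho:=\{x\in U:d(x,\partial U)\ge\rho\}$. We use the following known facts.

\begin{proposition}[{\cite[Proposition 2.2]{GHR1}, \cite[Proposition 1.7, Lemma 3.1]{GHR}}]\label{known}
Assume Hypothesis \ref{H1}.

{\rm(i)} The speed $c^*(e)$ is unique, $\partial_z\Phi_e<0$, and $\Phi_e$ is unique under the normalization $\Phi_e(0,0)=1/2$. The map $e\mapsto(\Phi_e,c^*(e))$ is continuous from $\Sph$ to $L^\infty(\R^N\times\R)\times\R$.

{\rm(ii)} There are $\rho,c_1>0$ such that, if $U_\rho\ne\emptyset$, the infimum of $u(t,\cdot)$ over $U_\rho+B_{c_1t}$ tends to $1$ as $t\to+\infty$.
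\end{proposition}

The proof of (ii) in \cite{GHR} gives a convergence which is uniform with respect to $U$. As in \cite{GHR}, the only assumption on $U$ will be
\begin{equation}\label{thick}
U_\rho\neq\emptyset\quad\hbox{and}\quad d_H(U,U_\rho)<+\infty.
\end{equation}

We extend $c^*$ to $\R^N$ as a positively $1$-homogeneous function. It is smooth away from the origin, by Lemma \ref{smooth} below. The condition under which \eqref{huy} is proved in \cite{GHR} says that $c^*$ is the support function of $\W_0$, that is, that $c^*$ is convex. Our first theorem uses the non-degenerate form of this condition.

\begin{hypothesis}\label{H2}
For each $e\in\Sph$, the restriction $\mathsf H(e)$ of $D^2c^*(e)$ to $e^\perp$ is positive definite.
\end{hypothesis}

\subsection{Main results}

In Lemma \ref{diff}, we attach to each direction $e$ an \emph{effective diffusion matrix} $D(e)$, obtained from two linear cell problems. It is symmetric, smooth in $e$, positive definite on $e^\perp$, and $D(e)e=0$. Consider the law of motion
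\begin{equation}\label{law}
V=c^*(n)-\tr\big(D(n)\,\mathrm{II}\big),
\end{equation}
where $n$ is the outward unit normal, $V$ the normal velocity, and $\mathrm{II}$ the second fundamental form (positive for balls). For the equation $\partial_tu=\Delta u+f(u)$, one has $D(e)=I-e\otimes e$ and \eqref{law} is the mean curvature flow with a constant forcing.

We understand \eqref{law} in the level-set sense \cite{CGG,GGIS}. Set $c_0:=\frac12\min_{\Sph}c^*$ and $R_*:=c_0^{-1}\max_{\Sph}\tr D$, and fix $R_0>R_*$. Let $\zeta$ be the uniformly continuous viscosity solution of
\begin{equation}\label{ls}
\partial_t\zeta+F(\nabla\zeta,D^2\zeta)=0,\qquad F(p,X):=c^*(p)-\tr\big(D(p/|p|)X\big),
\end{equation}
with $\zeta(0,x)=d(x,U)-R_0$, and put
$$\Omega_t:=\{x\in\R^N:\zeta(t,x)\le0\}.$$
Thus $\Omega_t$ is the evolution by \eqref{law} of the $R_0$-neighborhood of $U$. The thickening prevents thin parts of $U$ from being erased by the curvature.

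\begin{theorem}\label{Th1}
Assume Hypotheses \ref{H1} and \ref{H2}, and \eqref{thick}. For each $\lambda\in(0,1)$, there is $C>0$ such that
$$\Omega_{t-C}\subset E_\lambda(t)\subset\Omega_{t+C}\quad\hbox{and}\quad d_H\big(E_\lambda(t),\Omega_t\big)\le C\qquad\hbox{for all }t\ge C.$$
The constant depends on $U$ only through $d_H(U,U_\rho)$.
\end{theorem}

The set $U$ may have infinitely many components and holes, at all scales, so that fronts may collide at arbitrarily large times. The estimate holds through all these events. Its order is optimal, since the fronts have a positive width.

The second result needs no convexity. It therefore covers the media in which \eqref{huy} is false.

\begin{theorem}\label{Th2}
Assume Hypothesis \ref{H1} and \eqref{thick}. For each $\lambda\in(0,1)$, there is $C>0$ such that, for all large $t$ and with $\omega(t):=C\,t^{3/7}\ln^2t$,
$$\Omega_{t-\omega(t)}\subset E_\lambda(t)\subset\Omega_{t+\omega(t)}\quad\hbox{and}\quad d_H\big(E_\lambda(t),\Omega_t\big)\le\omega(t).$$
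\end{theorem}

The error is thus below the diffusive scale $\sqrt t$. We do not claim that the exponent $3/7$ is optimal, and we do not know whether Theorem \ref{Th1} is true without Hypothesis \ref{H2}. Ignition and Fisher-KPP reactions, which are included in \cite{GHR}, are not treated here.

With Theorem \ref{Th1}, questions on the position of the front become questions on the flow \eqref{law}, in which the fast variable no longer appears. Here are two examples. The first replaces $o(t)$ by $O(\ln t)$ in \eqref{huy}. The second shows that this is sharp, so that the curvature term cannot be dropped from Theorem \ref{Th1}.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{Th1}, there is $C>0$ such that, for large $t$:

{\rm(i)} $U+(t-C\ln t)\W_0\subset E_\lambda(t)\subset U+(t+C\ln t)\W_0$;

{\rm(ii)} if $U$ is bounded, then $E_\lambda(t)$ is within Hausdorff distance $C$ of the convex body with support function $tc^*(e)-\alpha(e)\ln t$, where $\alpha(e):=\tr(D(e)\mathsf H(e)^{-1})>0$.
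\end{corollary}

For the homogeneous bistable equation with $\int_0^1f>0$, one has $c^*(p)=c|p|$ and Hypothesis \ref{H2} holds. The next statement yields heterogeneous examples.

\begin{proposition}\label{open}
Let $(A_\varepsilon,q_\varepsilon,f_\varepsilon)$ be a family of media depending smoothly on $\varepsilon$. If Hypotheses \ref{H1} and \ref{H2} hold for $\varepsilon=0$, they hold for all small $|\varepsilon|$.
\end{proposition}

Let us compare with earlier work. In periodic media, the first-order law $V=c^*(n)$ was derived in the large-scale limit by Barles and Souganidis \cite{BS}, under assumptions on the fronts, and in \cite{AG,LZ} for monostable and ignition reactions. These results have precision $o(t)$. Bounded errors were obtained for homogeneous equations in two geometries: bounded supports \cite{MMN,Ro,U,Y}, where Corollary \ref{cor}-(ii) is Uchiyama's formula $ct-\frac{N-1}{c}\ln t$, and bounded perturbations of a planar front, for which Matano and Nara \cite{MN} showed that the level sets follow the forced mean curvature flow. Juki\'c and Hupkes \cite{JH} extended the latter analysis to rational directions of a planar lattice. In both geometries, the interface ends up being a graph, over a sphere or over a hyperplane. We know of no earlier estimate with bounded error for bistable equations with general initial sets. The logarithm in Corollary \ref{cor}-(i) is analogous to the vanishing viscosity rate for uniformly convex Hamiltonians \cite{CD}.

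\subsubsection*{Strategy of the proofs and outline of the paper}

The boundary of $\Omega_t$ is not smooth, and where fronts collide it is not even close to a hyperplane. We therefore never build a subsolution on $\partial\Omega_t$. Instead, we propagate the assertion that $u(t,\cdot)$ lies above a front wrapped around $b+mW$ for every $b\in\Omega_s$, where $W$ is a convex body and $m=\ell^3$ is large. Over a time of order $\ell^2$, both evolutions then reduce to the same linear heat equation for a height function, and $m$ decreases by about $\ell^{-2}$. Adding up these losses gives Theorem \ref{Th2}.

For Theorem \ref{Th1}, we take $W=\overline{\W_0}$. By the Huygens principle, one can then increase $m$ by $\Delta$ if one delays the clock $s$ by $\Delta$. The key fact is that the cost of this exchange is \emph{quadratic} in $\Delta$, because it is the cost of coupling two Gaussian laws. We let $m$ run through the squares $k^2$, from a fixed value up to a large one and back. The losses form a convergent series, and at the end the two clocks agree again.

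Several tools are classical. The expansion of a front with correctors comes from \cite{BS}, see also \cite{JH}, and the absorption of errors by a phase and an amplitude is due to Fife and McLeod \cite{FM}. Comparing two evolutions through sup-convolutions goes back to the theory of viscosity solutions \cite{CL}, and in geometric form to Ilmanen \cite{I}. The $C^2$ dependence of the fronts on the direction was proved by Guo \cite{G} for the Laplace operator.

Section \ref{S2} contains the linear theory and the construction of $D$. Section \ref{S3} deals with almost flat interfaces. Section \ref{S4}, the core of the paper, gives the lower estimates on $u$. The upper estimates are the same ones applied to $1-u$, and the main results are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

We assume Hypothesis \ref{H1}. We extend $f$ to $s\in\R$ as a smooth function with bounded derivatives, and fix $\gamma,\delta_0>0$ such that $\partial_sf\le-\gamma$ for $s\le2\delta_0$ and for $s\ge1-2\delta_0$. We write $\mc P:=\partial_t-\dv(A\nabla)-q\cdot\nabla$.

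\subsection{The linearized operator and the effective diffusion}

For $p\neq0$, set $\Phi_p(x,z):=\Phi_{p/|p|}(x,z/|p|)$, so that $\Phi_p(x,x\cdot p-c^*(p)t)$ solves \eqref{main}. All constants in this subsection are locally uniform in $p\ne0$. We fix $M$ such that $\Phi_p$ is within $\delta_0$ of $0$ or $1$ when $|z|\ge M$. On the cylinder $\mc C:=(\R^N/\Z^N)\times\R$, let $\nabla_p:=\nabla_x+p\,\partial_z$ and
\begin{gather*}
\mc P_p:=-c^*(p)\partial_z-\nabla_p\cdot(A\nabla_p)-q\cdot\nabla_p,\qquad L_p:=\mc P_p-\partial_sf(x,\Phi_p),\\
\mc B_jG:=2(A\nabla_pG)_j+\Big(\sum_i\partial_ia_{ij}+q_j\Big)G,\qquad\varphi_p:=-\partial_z\Phi_p>0.
\end{gather*}
The index $p$ is often omitted. One has $\mc P_p\Phi=f(x,\Phi)$ and $L\varphi=0$.

The substitution $z=x\cdot p-c^*(p)t$ turns $\mc P_p$ into $\mc P$. It identifies functions on $\mc C$ with functions of $(t,x)$ invariant under the shifts
\begin{equation}\label{shift}
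(t,x)\mapsto\big(t+k\cdot p/c^*(p),\,x+k\big),\qquad k\in\Z^N.
\end{equation}
Parabolic estimates and maximum principles therefore apply to $L$. In particular, $\Phi$ belongs to the space $C_b^\infty$ of functions on $\mc C$ with bounded derivatives of all orders. Since $-\partial_sf(x,\Phi)\ge\gamma$ for $|z|\ge M$, every bounded $\psi$ satisfies
\begin{equation}\label{mp}
\sup_{\mc C}\psi\le\max\Big(\max_{|z|\le M}\psi^+,\ \gamma^{-1}\sup_{|z|\ge M}(L\psi)^+\Big).
\end{equation}

\begin{lemma}\label{fred}
{\rm(i)} If $\psi\in C^2(\mc C)$ is bounded and $L\psi\le0$, then $\psi\in\R\varphi$.

{\rm(ii)} For each $G\in C_b^\infty$, there is a unique $(\psi,\beta)\in C_b^\infty\times\R$ such that
\begin{equation}\label{cell}
L\psi+\beta\varphi=G,\qquad\psi(0,0)=0.
\end{equation}
Moreover $\|\psi\|_\infty+|\beta|\le C\|G\|_\infty$, and each $C^k$ norm of $\psi$ is controlled by some $C^{k'}$ norm of $G$.
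\end{lemma}

\begin{proof}
(i) Let $\beta:=\max_{|z|\le M}\psi/\varphi$. By \eqref{mp}, $\psi-\beta\varphi\le0$ everywhere, with equality at some point. By the strong maximum principle, $\psi-\beta\varphi$ vanishes at all earlier times. It then vanishes identically, by \eqref{shift}.

(ii) Choose a smooth compactly supported function $b(z)$ with $b-\partial_sf(x,\Phi)\ge\gamma$. For $G$ bounded and continuous, the parabolic equation $(L+b)\psi=G$ has a unique bounded entire solution, which is invariant under \eqref{shift} by uniqueness. This defines a bounded operator $J=(L+b)^{-1}$ on $C_b(\mc C)$. The operator $\psi\mapsto J(b\psi)$ is compact, by H\"older estimates and by comparison with $Ce^{-\mu|z|}$ for small $\mu>0$. Hence
$$(\psi,\beta)\mapsto\big(\psi-J(b\psi)+\beta J\varphi,\ \psi(0,0)\big)$$
is a compact perturbation of the identity of $C_b(\mc C)\times\R$. It is injective: if $L\psi=-\beta\varphi$, then (i) applies to $\psi$ or to $-\psi$, whence $\beta=0$ and $\psi\in\R\varphi$. It is therefore invertible, which solves \eqref{cell}.

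If the bound were not locally uniform, there would be $p_n\to p$ and solutions with $\|G_n\|_\infty\to0$ and $\|\psi_n\|_\infty+|\beta_n|=1$. Every local limit solves \eqref{cell} with $G=0$, and so is zero. Then \eqref{mp} gives $\|\psi_n\|_\infty\to0$, a contradiction. The higher bounds are Schauder estimates.
\end{proof}

\begin{lemma}\label{smooth}
The map $p\mapsto(\Phi_p,c^*(p))\in C_b^\infty\times\R$ is of class $C^\infty$. With $v:=\nabla c^*$ and $\chi_j:=-\partial_{p_j}\Phi$, there holds, for some $\mu>0$,
\begin{equation}\label{chi}
L\chi_j=\mc B_j\varphi+v_j\varphi,\qquad\varphi\le Ce^{-\mu|z|},\qquad|\chi_j|\le C\varphi^{1/2}.
\end{equation}
Furthermore, for all $e,e'\in\Sph$ and $K>0$,
\begin{equation}\label{turn}
\Phi_{e'}(x,z)\ge\Phi_e\big(x,z+K|e-e'|^2\big)-C/K.
\end{equation}
\end{lemma}

\begin{proof}
Let $p'\to p$, $\psi:=\Phi_{p'}-\Phi_p$ and $\beta:=c^*(p')-c^*(p)$. By Proposition \ref{known} and interpolation, $\psi\to0$ in $C_b^\infty$. Subtracting the two equations gives, uniformly in $\mc C$,
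$$L_p\psi+\beta\varphi_p=-\sum_j(p'_j-p_j)\mc B_j\varphi_p+o\big(\|\psi\|_\infty+|\beta|+|p'-p|\big).$$
By Lemma \ref{fred}, $\|\psi\|_\infty+|\beta|=O(|p'-p|)$ and the difference quotients converge uniformly. The limit gives the equation in \eqref{chi}. Schauder estimates give $\psi=O(|p'-p|)$ in each $C^k$ norm, so the quotients converge in $C^\infty_b$. The same subtraction, applied to \eqref{cell}, shows that its solution is of class $C^k$ in $p$ whenever $\Phi$, $c^*$ and $G$ are. As $(\partial_{p_j}\Phi,v_j)$ solves \eqref{cell} with $G=-\mc B_j\varphi$, smoothness follows by induction.

For small $\mu$, the function $e^{-\mu|z|}$ is a supersolution of $L$ in $\{|z|>M\}$, which gives the decay of $\varphi$. In the variables $(t,x)$, the gradient estimate and the Harnack inequality bound $|\nabla\varphi(t,x)|$ by $C\varphi(t+k\cdot p/c^*,x+k)$, where $k\in\Z^N$ is fixed with $k\cdot p/c^*\ge1$. By \eqref{shift}, this means $|\nabla_p\varphi|\le C\varphi$. Hence $|L\chi_j|\le C\varphi\le C\varphi^{1/2}$. On the other hand, for $|z|\ge M$,
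$$L\varphi^{1/2}=-\tfrac12\partial_sf(x,\Phi)\varphi^{1/2}+\tfrac14\varphi^{-3/2}\,\nabla_p\varphi\cdot A\nabla_p\varphi\ge\tfrac\gamma2\varphi^{1/2}.$$
The bound on $\chi_j$ now follows from \eqref{mp}.

Lastly, let $(e_s)_{0\le s\le1}$ be a shortest arc from $e'$ to $e$, with constant speed. The derivative of $s\mapsto\Phi_{e_s}(x,z+sK|e-e'|^2)$ is at most $-K|e-e'|^2\varphi+C|e-e'|\varphi^{1/2}\le C^2/(4K)$. This gives \eqref{turn}.
\end{proof}

The decay of $\varphi$ implies that $\Phi_e$ reaches its limits exponentially, and that
\begin{equation}\label{slide}
\Phi_e(x,z+a)\ge\Phi_e(x,z)-Ca\,e^{-\mu|z|/2}\qquad\hbox{for }0\le a\le1+|z|/2.
\end{equation}

For $e\in\Sph$, Euler's relation reads $v(e)\cdot e=c^*(e)\ne0$. We denote by
$$\Pi_eX:=X-\frac{X\cdot e}{c^*(e)}\,v(e)$$
the projection onto $e^\perp$ along $v(e)$. Let $(\chi_{ij},d_{ij})$ be given by Lemma \ref{fred}, with
\begin{equation}\label{chi2}
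L\chi_{ij}+d_{ij}\varphi=a_{ij}\varphi+\tfrac12(\mc B_i\chi_j+\mc B_j\chi_i).
\end{equation}

\begin{lemma}\label{diff}
The symmetric matrix $D(e):=\Pi_e\,(d_{ij})\,\Pi_e^T$ is smooth in $e$, satisfies $D(e)e=0$, and is positive definite on $e^\perp$.
\end{lemma}

\begin{proof}
Smoothness follows from the previous proof, and $\Pi_e^Te=0$. Since $\Pi_e^T$ maps $e^\perp\setminus\{0\}$ into $v^\perp\setminus\{0\}$, it remains to show that $d:=\sum d_{ij}\xi_i\xi_j>0$ when $\xi\ne0$ and $\xi\cdot v=0$.

Set $\chi:=\sum\xi_j\chi_j$, $\chi':=\sum\xi_i\xi_j\chi_{ij}$, $\mc B:=\sum\xi_j\mc B_j$ and $\psi:=\chi/\varphi$. Then $L\chi=\mc B\varphi$ and $L\chi'=(\xi\cdot A\xi-d)\varphi+\mc B\chi$. We also have
$$L\big(\tfrac12\varphi\psi^2\big)=\psi\mc B\varphi-\varphi\,\nabla_e\psi\cdot A\nabla_e\psi,\qquad\mc B\chi=\psi\mc B\varphi+2\varphi\,\xi\cdot A\nabla_e\psi.$$
Therefore
$$L\big(\tfrac12\varphi\psi^2-\chi'\big)=\varphi\,\big[d-(\xi+\nabla_e\psi)\cdot A(\xi+\nabla_e\psi)\big].$$
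The function $\frac12\varphi\psi^2-\chi'$ is bounded, by \eqref{chi}. If $d\le0$, Lemma \ref{fred}-(i) forces $\xi+\nabla_e\psi\equiv0$, that is, $\xi\cdot x+\psi(x,x\cdot e)$ is constant. As $\psi(\cdot,0)$ is bounded, $\xi$ is then parallel to $e$. This contradicts $\xi\cdot v=0$.
\end{proof}

\paragraph{The reflected problem.} The function $\tilde u:=1-u$ solves \eqref{main} with reaction $-f(x,1-s)$. Its fronts are $1-\Phi_{-e}(x,-z)$, with speeds $\tilde c^*(e)=-c^*(-e)$. Changing $z$ into $-z$ in \eqref{chi} and \eqref{chi2}, we see that all of the above holds for the reflected problem, with
$$\tilde v(e)=v(-e),\qquad\tilde D(e)=D(-e),\qquad\tilde F(p,X)=-F(-p,-X).$$
Lemmata \ref{speed}-\ref{loc} and Sections \ref{S3}-\ref{S4} use that $c^*$ does not vanish, but never its sign. They apply to both problems.

\subsection{Some properties of the geometric flow}

Let $F^*$ be the upper semicontinuous envelope of $F$. It satisfies $|F^*(p,X)|\le C(|p|+|X|)$.

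\begin{definition}\label{subflow}
A closed set $S\subset[0,+\infty)\times\R^N$, with time slices $S_t$, is a subflow if $\partial_t\psi+F^*(\nabla\psi,D^2\psi)\ge0$ at each point $(t_*,x_*)\in S$, $t_*>0$, at which a smooth function $\psi$ has a local maximum relative to $S\cap\{t\le t_*\}$.
\end{definition}

The set $\{\zeta\le0\}$ is a subflow, see \cite{BSS}. Indeed, \eqref{ls} is invariant under nondecreasing changes of the unknown, so that the functions $k\zeta^+$ are solutions, and their increasing limit as $k\to+\infty$ is a supersolution. Likewise, $\{\zeta\ge0\}$ is a subflow for the reflected problem.

\begin{lemma}\label{speed}
If $S$ is a subflow, then $S_{s+t}\subset S_s+B_{C(1+t)}$ for all $s,t\ge0$.
\end{lemma}

\begin{proof}
Let $b\in S_{s+t}$ and $\psi(t',x):=-(1+|x-b|^2)^{1/2}-Ct'$. For $C$ large, $\partial_t\psi+F^*<0$ everywhere. The maximum of $\psi$ over $S\cap\{s\le t'\le s+t\}$ is thus reached at a point $(s,b')$, and $\psi(s,b')\ge\psi(s+t,b)$ gives $|b'-b|\le1+Ct$.
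\end{proof}

For $x_0\in U$, the function $\max(|x-x_0|-c_0t,R_*)-R_0$ is a supersolution of \eqref{ls}, by the choice of $c_0$ and $R_*$. The comparison principle \cite{GGIS} gives
\begin{equation}\label{grow}
\zeta(t,x)\le\max\big(d(x,U)-c_0t,\,R_*\big)-R_0.
\end{equation}
In particular, $\zeta(t,\cdot)\le\max(\zeta(0,\cdot),R_*-R_0)$. A second comparison yields $\zeta(t+s,\cdot)\le\max(\zeta(s,\cdot),R_*-R_0)$, so that $\Omega_t$ is nondecreasing in $t$.

\subsection{A local comparison result}

\begin{lemma}\label{loc}
Let $\underline u\le2$ be a smooth subsolution of \eqref{main} in $[t_1,t_1+T]\times\overline{B_r(x_1)}$, with $\underline u(t_1,\cdot)\le u(t_1,\cdot)$ in $B_r(x_1)$. Then
$$u(t_1+T,x_1)\ge\underline u(t_1+T,x_1)-2e^{C(1+T)-r}.$$
In particular, if $u(t_1,\cdot)\ge1-\delta_0$ in $B_r(x_1)$, then
\begin{equation}\label{deep}
u(t_1+T,x_1)\ge1-e^{-\gamma T}-2e^{C(1+T)-r}.
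\end{equation}
\end{lemma}

\begin{proof}
The difference $\underline u-u$ is a subsolution of a linear equation with bounded coefficients. It lies below the supersolution $2\exp\big(C(t-t_1)+(1+|x-x_1|^2)^{1/2}-r\big)$. For \eqref{deep}, take $\underline u=1-\delta_0e^{-\gamma(t-t_1)}$.
\end{proof}

\section{Almost flat interfaces}\label{S3}

We show here that an almost flat interface follows the same heat equation, whether it is moved by \eqref{main} or by \eqref{law}.

Fix $e\in\Sph$, and write $c=c^*(e)$, $v=v(e)$. The \emph{coordinates} of a vector $X$ are $y=\Pi_eX\in e^\perp$ and $z=X\cdot e$, so that $X=y+zv/c$. On $e^\perp$, consider the operator $\mc A:=\tr(D(e)D_y^2)$ and its semigroup
$$P_tg(y)=\mathbb E\,g(y+\sqrt t\,\Xi),$$
where $\Xi$ is a centered Gaussian vector of $e^\perp$ with covariance $2D(e)$. For a large parameter $\ell$, we set
\begin{gather*}
\Lambda:=\ln\ell,\qquad R:=\ell^{11/4},\qquad\delta_\ell:=\Lambda\ell^{-2},\qquad t_0:=3+4/\gamma,\\
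\theta(y):=\ell^{-3}(\ell^2+|y|^2)^{1/2},\qquad\mc E(t,y):=\theta^2+\frac{\theta}{t_0+t}.
\end{gather*}
We work with $0\le t\le4\ell^2$ and $|y|\le CR$, where $\ell^{-2}\le\theta\le C\ell^{-1/4}$. Throughout the section, $g:e^\perp\to\R$ is a locally Lipschitz function with
\begin{equation}\label{adm}
|\nabla g|\le C_0\,\theta\quad\hbox{a.e. in }e^\perp.
\end{equation}
The constants, and the meaning of ``$\ell$ large'', depend only on the medium and on $C_0$. We define
$$h^\pm:=P_{t+1}g\pm\Lambda^3r,\qquad r:=t\,P_t(\theta^2)+\ln(t_0+t)\,P_t\theta.$$

\begin{lemma}\label{height}
For $\ell$ large, the functions $h=h^\pm$ satisfy $h^-(0,\cdot)<g<h^+(0,\cdot)$ and
\begin{gather}
\pm(\partial_t-\mc A)h^\pm\ge\Lambda^3\mc E,\label{h1}\\
|\nabla h|+|D^2h|\le C\theta,\qquad|\partial_th|\le C(\theta+\Lambda^3\mc E),\label{h2}\\
|D^3h|+|D^4h|+|\nabla\partial_th|+|D^2\partial_th|\le C\mc E,\label{h3}\\
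|h(t,0)-P_tg(0)|\le C\Lambda^4\ell^{-2},\qquad|P_{t+1}g-g|\le C\theta\sqrt{1+t}.\label{h4}
\end{gather}
\end{lemma}

\begin{proof}
Since $\theta(y+y')\le\theta(y)(1+|y'|/\ell)$, the Gaussian formula gives the second bound in \eqref{h4}, as well as
$$|D^jP_{t+1}g|\le C\theta\,(1+t)^{(1-j)/2}\qquad(j\ge1).$$
The functions $\theta$ and $\theta^2$ are convex. By Jensen's inequality,
$$\mc E_1:=(\partial_t-\mc A)r=P_t(\theta^2)+\frac{P_t\theta}{t_0+t}$$
lies between $\mc E$ and $C\mc E$, which proves \eqref{h1}. For $j\ge1$, one has $|D^j\theta|\le C\theta\ell^{-j}$ and $|D^j(\theta^2)|\le C\theta\ell^{-j-2}$, whence
$$|D^jr|\le C\Lambda\theta\ell^{-j},\qquad|D^j\mc E_1|\le C\theta\ell^{-j}/(1+t).$$
As $\Lambda^4/\ell\to0$ and $1+t\le5\ell^2$, we get \eqref{h2} and \eqref{h3}. The other claims follow from $|P_1g-g|\le C\theta$, $r(0,\cdot)\ge\theta$ and $r(t,0)\le C\Lambda\ell^{-2}$.
\end{proof}

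\subsection{The reaction-diffusion equation}

\begin{lemma}\label{flatRD}
Let $a\in\R^N$, $t_1\ge0$, and let $(y,z)$ denote the coordinates of $x-a$. Assume that $\ell$ is large and that $u(t_1,x)\ge\Phi_e(x,z-g(y))-2\delta_\ell$ in $B_R(a)$. Then, for $0\le t\le4\ell^2$ and $x\in B_{R/2}(a)$,
$$u(t_1+t,x)\ge\Phi_e\big(x,z-ct-h^-(t,y)\big)-C\theta(y)-\Lambda^2\mc E(t,y).$$
\end{lemma}

\begin{proof}
View $h=h^-$ as a function of $(t,x)$, and write $h_j$, $h_{ij}$ for its derivatives in $x$. We have $v\cdot\nabla h=0$ and $\sum d_{ij}h_{ij}=\mc Ah$, by the definitions of $\Pi_e$ and $D$. Let $\eta:=z-ct-h$. For $G\in C_b^\infty$ and a function $k(t,x)$, the chain rule gives (we sum over repeated indices)
\begin{align*}
\mc P[G(x,\eta)]&=\mc P_eG-\partial_th\,\partial_zG+h_j\mc B_j\partial_zG+a_{ij}h_{ij}\,\partial_zG+O(|\nabla h|^2),\\
\mc P[kG(x,\eta)]&=k\,\mc P[G(x,\eta)]+(\partial_tk-a_{ij}k_{ij})G-k_i\mc B_iG+O(|\nabla h||\nabla k|).
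\end{align*}
Set
$$u^*:=\Phi_e(x,\eta)+h_j\,\chi_j(x,\eta)+h_{ij}\,\chi_{ij}(x,\eta).$$
By \eqref{h2}, $u^*=\Phi_e+O(\theta)$. By \eqref{h2}, \eqref{h3} and $\Lambda^3\theta\le1$, all the terms which are quadratic in the derivatives of $h$, or which contain a derivative listed in \eqref{h3}, are $O(\mc E)$. Thus
$$\mc Pu^*-f(x,u^*)=\varphi\,\partial_th+h_j(L\chi_j-\mc B_j\varphi)+h_{ij}(L\chi_{ij}-a_{ij}\varphi-\mc B_i\chi_j)+O(\mc E).$$
Using \eqref{chi}, \eqref{chi2} and \eqref{h1}, we get
$$\mc Pu^*-f(x,u^*)=\varphi\,(\partial_th-\mc Ah)+O(\mc E)\le-\Lambda^3\varphi\,\mc E+C\mc E.$$

Let $\underline u:=u^*-\Lambda^2\mc E$. One has $|\mc P\mc E|\le(1/t_0+C/\ell)\mc E\le\gamma\mc E/2$. For some $s$ within $\delta_0$ of $\Phi_e(x,\eta)$, it follows that
$$\mc P\underline u-f(x,\underline u)\le\mc E\,\big[-\Lambda^3\varphi+C+\Lambda^2\big(\gamma/2+\partial_sf(x,s)\big)\big].$$
Where $|\eta|\ge M$, the bracket is at most $C-\gamma\Lambda^2/2<0$. Where $|\eta|\le M$, $\varphi$ is bounded below by a positive constant, and the bracket is negative as well. Hence $\underline u$ is a subsolution for $x\in B_R(a)$.

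At $t=0$, we have $h<g$ and $\Lambda^2\mc E\ge\Lambda^2\theta/t_0\ge C\theta+2\delta_\ell$, so that $\underline u(0,\cdot)\le u(t_1,\cdot)$ in $B_R(a)$. We conclude with Lemma \ref{loc} in $B_{R/2}(x)$, whose error term is smaller than $\theta$ because $R\gg\ell^2$.
\end{proof}

\subsection{The geometric flow}

\begin{lemma}\label{flatS}
Let $S$ be a subflow, $s\ge0$, $0<\sigma\le4\ell^2$ and $b_0\in\R^N$, and let $(y,z)$ denote the coordinates of $x-b_0$. Assume that $z\le g(y)$ in $S_s\cap\overline{B_R(b_0)}$ and that $b_0+\sigma v\in S_{s+\sigma}$. Then, for $\ell$ large,
$$P_\sigma g(0)\ge-C\Lambda^4\ell^{-2}.$$
\end{lemma}

\begin{proof}
The function $\hat g:=g+\ell^{-3}\big((|y|-\ell^2)^+\big)^2$ satisfies \eqref{adm} with $C_0+2$, and $P_\sigma\hat g(0)\le P_\sigma g(0)+\ell^{-2}$. Let $h$ be the function $h^+$ built on $\hat g$. By \eqref{h4}, it is enough to prove that $h(\sigma,0)>0$. Assume the contrary, and set $\psi:=z-ct-h(t,y)$. The compact set
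$$\mc K:=\big\{(t,x):0\le t\le\sigma,\ x\in S_{s+t},\ |x-b_0|\le R/2,\ \psi(t,x)\ge0\big\}$$
then contains $(\sigma,b_0+\sigma v)$. It has no point with $t=0$, since $h(0,\cdot)>g$.

Let $(t,x)\in\mc K$. By Lemma \ref{speed}, $x$ is within $C\ell^2$ of $S_s\cap B_R(b_0)$, whence $z\le g(y)+C\ell^2$. On the other hand, $\psi\ge0$ and \eqref{h4} give $z\ge\hat g(y)-C\ell^2$. Therefore $|y|\le C\ell^{5/2}$ and $|z-g(y)|\le C\ell^2$. Applied to the point $(\sigma,b_0+\sigma v)$, this gives $|g(0)|\le C\ell^2$. Together with \eqref{adm}, we obtain $|x-b_0|\le C\ell^{5/2}<R/2$ in the whole set $\mc K$.

A maximum point of $\psi$ in $\mc K$ is thus a local maximum as in Definition \ref{subflow}, and $\partial_t\psi+F(\nabla\psi,D^2\psi)\ge0$ there. But $v\cdot\nabla h=0$ implies $c^*(e-\nabla h)=c+O(\theta^2)$. By \eqref{h1} and \eqref{h2},
$$\partial_t\psi+F(\nabla\psi,D^2\psi)=-(\partial_t-\mc A)h+O(\theta^2)\le-\Lambda^3\mc E+C\theta^2<0.$$
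This is a contradiction.
\end{proof}

\section{Lower estimates on the upper-level sets}\label{S4}

In this section, $S$ is a subflow and $W$ is a compact convex body, containing $0$ in its interior, whose boundary is smooth and has positive principal curvatures. We call $w(e)$ the point of $\partial W$ with outward normal $e$, and we set $\kappa(e):=w(e)\cdot e>0$. The constants depend only on the medium and on $W$.

\begin{definition}\label{defH}
Property $\mc H(t,s,m,\delta)$ means that, for all $b\in S_s$, $e\in\Sph$ and $\varrho>0$,
$$u(t,x)\ge\Phi_e\big(x,(\varrho-m)\kappa(e)\big)-\delta\qquad\hbox{at the point }x=b+\varrho w(e).$$
\end{definition}

Roughly, this says that the state $1$ occupies $S_s+mW$ at time $t$. The property is preserved when $m$ decreases or $\delta$ increases.

\subsection{One step of the comparison}

We first express Property $\mc H$ in terms of a single profile.

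\begin{lemma}\label{parab}
There is $\Gamma>0$ such that the following holds for $\ell$ large and $\ell^3/4\le m\le4\ell^3$. Assume $\mc H(t,s,m,\delta_\ell)$. Let $b\in S_s$, $e\in\Sph$ and $x=b+mw(e)+X$, where $|X|\le2R$ and $X$ has coordinates $(Y,Z)$. Then
$$u(t,x)\ge\Phi_e\big(x,Z+\Gamma\ell^{-3}|Y|^2\big)-2\delta_\ell.$$
\end{lemma}

\begin{proof}
Write $x-b=\varrho w(e')$. Since $e'$ is a smooth $0$-homogeneous function of $x-b$, we have $|e'-e|\le C|X|/m$. By convexity, $(w(e)-w(e'))\cdot e'\le0$. Hence
$$(\varrho-m)\kappa(e')=X\cdot e'+m\big(w(e)-w(e')\big)\cdot e'\le Z+C\ell^{-3}|X|^2.$$
By \eqref{turn} with $K=\ell^3$, there is then a constant $\Gamma$ such that
$$u(t,x)\ge\Phi_e\big(x,Z+\tfrac\Gamma2\ell^{-3}(|Y|^2+Z^2)\big)-C\ell^{-3}-\delta_\ell.$$
Let $d:=Z+\Gamma\ell^{-3}|Y|^2$. As $|X|\le2R\ll\ell^3$, we have $Z^2\le2d^2+|Y|^2$ and $|d|\le CR$. The last argument of $\Phi_e$ is therefore at most $d+\Gamma\ell^{-3}d^2$. By \eqref{slide}, replacing it by $d$ costs at most $C\ell^{-3}$.
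\end{proof}

\begin{proposition}\label{step}
There is $C_1>0$ such that the following holds for $\ell$ large. Let $\ell^3/4\le m\le4\ell^3$, let $\tau,\sigma\in[\ell^2/4,4\ell^2]$, and let $\Delta\in\R$ be such that
\begin{equation}\label{trade}
(\tau-\sigma)\,v(e)=\Delta\,w(e)\qquad\hbox{for all }e\in\Sph.
\end{equation}
Then $\mc H(t,s,m,\delta_\ell)$ implies $\mc H(t+\tau,s+\sigma,m',\delta_\ell/2)$, where
$$m':=m+\Delta-C_1\big(\Lambda^4\ell^{-2}+\Delta^2\ell^{-5}\big).$$
\end{proposition}

Condition \eqref{trade} always holds for $\tau=\sigma$ and $\Delta=0$. If $w\equiv\pm v$, it holds for $\Delta=\pm(\tau-\sigma)$.

\begin{proof}
By \eqref{trade}, $|\Delta|\le C\ell^2$ and $|\tau-\sigma|\le C|\Delta|$. Fix $b_1\in S_{s+\sigma}$, $e\in\Sph$ and $\varrho>0$, and set
$$x_1:=b_1+\varrho w(e),\qquad d:=(\varrho-m-\Delta)\kappa(e).$$
We have to prove that
\begin{equation}\label{goal}
u(t+\tau,x_1)\ge\Phi_e(x_1,d+\epsilon)-\delta_\ell/2,\qquad\epsilon:=C\big(\Lambda^4\ell^{-2}+\Delta^2\ell^{-5}\big),
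\end{equation}
for a suitable constant $C$. Notice that $\epsilon\le1$ for $\ell$ large.

\emph{Step 1: points far from the front.} If $d\ge\ell$, the right-hand side of \eqref{goal} is negative. Assume that $d\le-\ell^{5/2}$. By Lemma \ref{speed}, there is $b\in S_s$ with $|b-b_1|\le C\ell^2$. The ball $B_{\ell^{9/4}}(x_1)$ is contained in $b+(m-\ell)W$, so that $u(t,\cdot)\ge1-\delta_0$ in this ball. Then \eqref{deep} yields $u(t+\tau,x_1)\ge1-\delta_\ell/2$. From now on, we assume that $-\ell^{5/2}\le d\le\ell$.

\emph{Step 2: two height functions.} Set $b_0:=b_1-\sigma v(e)$ and $a:=b_0+mw(e)$. Let $\Sigma$ be the set of the coordinates of the vectors $b-b_0$, for $b\in S_s\cap\overline{B_R(b_0)}$. It is compact, and it is not empty by Lemma \ref{speed}. Put $\nu:=\Gamma\ell^{-3}$. By Lemma \ref{parab}, for $x\in B_R(a)$ and $(y,z)$ the coordinates of $x-a$,
\begin{equation}\label{below}
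u(t,x)\ge\Phi_e\big(x,z-g_0(y)\big)-2\delta_\ell,\qquad g_0(y):=\max_{(y',z')\in\Sigma}\big(z'-\nu|y-y'|^2\big).
\end{equation}
The function $g_0$ need not satisfy \eqref{adm}, and we modify it. Let
$$z_*:=\max_{(y',z')\in\Sigma}\big(z'-2\nu|y'|^2\big),\qquad\Sigma':=\Sigma\cup\{(0,z_*)\},$$
and, for $j\in\{4,8\}$,
$$g_j(y):=\max_{(y',z')\in\Sigma'}\big(z'-j\nu|y-y'|^2\big).$$
These functions have the following properties.

(a) $g_4\le g_0$. Indeed, a maximizer in the definition of $z_*$ shows that $g_0(y)\ge z_*-2\nu|y|^2$.

(b) $z'\le g_8(y')$ for all $(y',z')\in\Sigma$.

(c) $g_4(y_1)\ge g_8(y_2)-8\nu|y_1-y_2|^2$ for all $y_1,y_2$, since $|y_1-y'|^2\le2|y_2-y'|^2+2|y_1-y_2|^2$.

(d) $g_4$ and $g_8$ satisfy \eqref{adm} with $C_0=80\Gamma$. To see this, let $(y',z')$ be a maximizer for $g_j(y)$. Then
$$z_*-j\nu|y|^2\le z'-j\nu|y-y'|^2\le z_*+2\nu|y'|^2-j\nu|y-y'|^2.$$
This gives $(j-2)|y'|^2\le2j\,y\cdot y'$, whence $|y'|\le4|y|$. At a point of differentiability, $|\nabla g_j(y)|=2j\nu|y-y'|\le80\nu|y|$.

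\emph{Step 3: coupling.} By (b), (d) and Lemma \ref{flatS}, we have $P_\sigma g_8(0)\ge-C\Lambda^4\ell^{-2}$. We apply (c) with $y_1=\sqrt\tau\,\Xi$ and $y_2=\sqrt\sigma\,\Xi$, and take expectations:
$$P_\tau g_4(0)\ge P_\sigma g_8(0)-8\nu(\sqrt\tau-\sqrt\sigma)^2\,\mathbb E|\Xi|^2\ge-C\big(\Lambda^4\ell^{-2}+\Delta^2\ell^{-5}\big).$$
Let $h$ be the function $h^-$ built on $g_4$. By \eqref{h4}, we can fix the constant in $\epsilon$ so that
\begin{equation}\label{center}
h(\tau,0)\ge-\epsilon.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{below}, (a) and (d), Lemma \ref{flatRD} applies with $g=g_4$. By \eqref{trade},
$$x_1-a=\tau v(e)+(\varrho-m-\Delta)w(e).$$
Hence $|x_1-a|\le C\ell^{5/2}$, and the coordinates of $x_1-a$ satisfy $z=c^*(e)\tau+d$ and $|y|\le C|d|$.

If $|d|\le\ell$, then $\theta(y)\le C\ell^{-2}$ and $\mc E(\tau,y)\le C\ell^{-4}$. By \eqref{h2} and \eqref{center}, $h(\tau,y)\ge-\epsilon-C|d|\ell^{-2}$. Lemma \ref{flatRD} and \eqref{slide} give
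$$u(t+\tau,x_1)\ge\Phi_e\big(x_1,d+\epsilon+C|d|\ell^{-2}\big)-C\ell^{-2}\ge\Phi_e(x_1,d+\epsilon)-C\ell^{-2}.$$
This implies \eqref{goal}, because $\delta_\ell=\Lambda\ell^{-2}$.

If $-\ell^{5/2}\le d\le-\ell$, we use Lemma \ref{flatRD} at time $\tau-\Lambda^2$, in the ball $B_{\Lambda^3}(x_1)$. By \eqref{h2} and \eqref{center}, the argument of $\Phi_e$ there is at most $d+C\Lambda^3+C\ell^{-1/2}|d|\le-\ell/2$. Thus $u(t+\tau-\Lambda^2,\cdot)\ge1-\delta_0$ in that ball. Then \eqref{deep}, with $T=\Lambda^2$ and $r=\Lambda^3$, yields $u(t+\tau,x_1)\ge1-\delta_\ell/2$. The proof is complete.
\end{proof}

\subsection{Iteration}

\begin{proposition}\label{iter}
The implication
\begin{equation}\label{impl}
\mc H(t,s,\ell^3,\delta_\ell)\ \Longrightarrow\ \mc H(t+T,s+T,\ell^3/2,\delta_\ell)
\end{equation}
holds for all $t,s\ge0$ in each of the following cases:

{\rm(i)} $T$ is large and $\ell^3=T^{3/7}\ln^2T$;

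{\rm(ii)} $w\equiv v$ or $w\equiv-v$, $\ell^3=k_0^2$ with $k_0$ a large integer, and $T\ge T_0(k_0)$.
\end{proposition}

\begin{proof}
(i) Write $T=n\tau$ with $n\in\mathbb N$ and $\tau\in[\ell^2,2\ell^2]$. We apply Proposition \ref{step} $n$ times, with $\sigma=\tau$ and $\Delta=0$. The total decrease of $m$ is at most $C_1T\Lambda^4\ell^{-4}$. This is less than $\ell^3/2$ for $T$ large, because $\ell^7=T\ln^{14/3}T$ and $\Lambda\le\ln T$.

(ii) Let $w\equiv\iota v$ with $\iota=\pm1$. For $n>k_0$, let the index $k$ follow the path
$$k_0,\ k_0+1,\ \dots,\ n-1,\ n,\ n-1,\ \dots,\ k_0+1,\ k_0.$$
Fix $\beta\in[1,2]$. For the move from $k$ to $k'=k\pm1$, we apply Proposition \ref{step} with $\ell_k:=k^{2/3}$ in place of $\ell$, and with
$$\tau=\beta\ell_k^2,\qquad\Delta=k'^2-k^2,\qquad\sigma=\tau-\iota\Delta.$$
Since $|\Delta|\le3k\ll\ell_k^2$, the time $\sigma$ is admissible. Moreover $\delta_{\ell_k}/2\le\delta_{\ell_{k'}}$, so that the moves can be chained. The loss in this move is
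$$C_1\big(\ell_k^{-2}\ln^4\ell_k+\Delta^2\ell_k^{-5}\big)\le C\,k^{-4/3}\ln^4k.$$
Each $k$ is used at most twice. For $k_0$ large, the sum of all the losses is thus less than $1$, \emph{whatever the value of $n$}. By induction, the radius $m$ belongs to $[k^2-1,k^2]$ whenever the index is $k$, as required by Proposition \ref{step}. At the end, $m\ge k_0^2-1\ge\ell^3/2$.

The increments $\Delta$ add up to $0$. Both clocks have therefore advanced by the same time $\beta T_n$, where $T_n$ is the sum of the $\ell_k^2$ over all the moves. Since $T_n\to+\infty$ and $T_{n+1}/T_n\to1$, every large $T$ is of the form $\beta T_n$ with $\beta\in[1,2]$.
\end{proof}

\section{Proofs of the main results}\label{S5}

\subsection{Proofs of Theorems \ref{Th1} and \ref{Th2}}

We treat both theorems together. For Theorem \ref{Th2}, we take $W=\overline{B_1}$, and $\ell$ as in Proposition \ref{iter}-(i). For Theorem \ref{Th1}, we take $W=\overline{\W_0}$. By Hypothesis \ref{H2}, this body is smooth and positively curved, its support function is $c^*$, and $w=\nabla c^*=v$. For the reflected problem we use $-W$, whose boundary point with normal $e$ is $-v(-e)=-\tilde v(e)$. Proposition \ref{iter}-(ii) thus applies to both problems, and we fix $k_0$ large, depending only on the medium, $\lambda$, $R_0$ and $d_H(U,U_\rho)$.

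We start with two observations, valid for either problem when $\ell$ is large. First,
\begin{equation}\label{start}
u(t,\cdot)\ge1-\delta_0\hbox{ in }S_s+2\ell^3W+B_{\ell^2}\quad\Longrightarrow\quad\mc H(t+\ell,s,\ell^3,\delta_\ell).
\end{equation}
Indeed, \eqref{deep} gives $u(t+\ell,\cdot)\ge1-\delta_\ell$ in $S_s+2\ell^3W$, while the inequality in Definition \ref{defH} is trivial for $\varrho\ge2\ell^3$. Secondly, by letting $\varrho\to0$ in Definition \ref{defH}, we get for $t>0$
\begin{equation}\label{end}
\mc H(t,s,\ell^3/2,\delta_\ell)\quad\Longrightarrow\quad u(t,\cdot)>\max(\lambda,1-\lambda)\hbox{ in }S_s.
\end{equation}

\emph{Lower bound.} Take $S=\{\zeta\le0\}$, so that $S_s=\Omega_s$. By \eqref{thick} and Proposition \ref{known}-(ii), the assumption in \eqref{start} holds with $s=0$ and $t=C_2\ell^3$, for a large constant $C_2$. By \eqref{impl} and \eqref{end}, for all large $T$,
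\begin{equation}\label{low}
\Omega_T\subset E_\lambda(T+C_2\ell^3+\ell).
\end{equation}

\emph{Upper bound.} Consider the reflected problem, with the subflow $S=\{\zeta\ge0\}$. By \eqref{grow}, the distance between $S_s$ and $U$ is at least $c_0s$. Since $\tilde u(0,\cdot)=1$ outside $U$, the assumption in \eqref{start} holds for $\tilde u$ with $t=0$ and $s=C_2\ell^3$, after increasing $C_2$. By \eqref{impl} and \eqref{end}, $u(T+\ell,\cdot)<\lambda$ wherever $\zeta(T+C_2\ell^3,\cdot)\ge0$. Hence, for all large $T$,
\begin{equation}\label{up}
E_\lambda(T+\ell)\subset\Omega_{T+C_2\ell^3}.
\end{equation}

In both theorems, $\ell$ is a continuous function of $T$. Every large $t$ can then be written in each of the forms $T+C_2\ell^3+\ell$ and $T+\ell$. Moreover, $\ell^3$ is a constant in Theorem \ref{Th1}, and $\ell^3\le t^{3/7}\ln^2t$ in Theorem \ref{Th2}. As $\Omega_t$ is nondecreasing, \eqref{low} and \eqref{up} give the announced inclusions. The bounds on the Hausdorff distance follow from these inclusions and Lemma \ref{speed}.\qed

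\subsection{Proofs of Corollary \ref{cor} and Proposition \ref{open}}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{Th1}, it suffices to prove the statements with $\Omega_t$ in place of $E_\lambda(t)$. We use the standard comparison of level-set flows with smooth compact hypersurfaces \cite{BSS}: a region whose boundary moves more slowly than \eqref{law} remains inside the flow, and a region whose boundary moves faster keeps containing it.

(i) The curvatures of $\partial(r\W_0)$ are $O(1/r)$. For $C$ large and $x_0\in U$, the sets $x_0+(t-C\ln t)\W_0$ thus move more slowly than \eqref{law} from some time $t_1$ on. By \eqref{grow}, the one at time $t_1$ has its closure in $\{\zeta(t_2,\cdot)<0\}$, with $t_2$ independent of $x_0$. This gives the first inclusion.

For the second one, we use retracting Wulff shapes, in the spirit of \cite{GHR}. Given $T>0$, let $r(t):=1+T-t+C\ln(1+T-t)$, so that $-r'\ge1+C/r$. For $C$ large and $b\in\R^N$, the complement of $b-r(t)\overline{\W_0}$ moves faster than \eqref{law} for $0\le t\le T$. Hence $b\notin\Omega_T$ if $b-r(0)\overline{\W_0}$ does not meet $\Omega_0$. In other words, $\Omega_T\subset\Omega_0+r(0)\overline{\W_0}$.

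(ii) For $t$ large, let $K^\pm_t$ be the convex bodies with support functions $tc^*-\alpha\ln t\mp t^{-1/2}$. At the point with normal $e$, one has $\mathrm{II}=(t\mathsf H(e)+O(\ln t))^{-1}$, whence
$$V-c^*(e)+\tr\big(D(e)\mathrm{II}\big)=\pm\tfrac12t^{-3/2}+O(t^{-2}\ln t).$$
Thus $K_t^+$ is faster and $K_t^-$ is slower than \eqref{law} for large $t$. Since $U$ is bounded, this and \eqref{grow} give $K^-_{t-C}\subset\Omega_t\subset K^+_{t+C}$ for large $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{open}]
The signs of $\partial_sf_\varepsilon$ at $0$ and $1$ persist for small $\varepsilon$. Fix $e\in\Sph$, and let $\Phi$ and $c$ refer to $\varepsilon=0$. For $k=0,2$, let $X^k$ be the space of the functions $\psi$ on $\mc C$ which tend to $0$ as $|z|\to+\infty$, and such that $\psi(x,x\cdot e-ct)$ is bounded in the parabolic H\"older space of order $k+1/2$.

We look for a front with profile $\Phi+\psi$ and speed $c+\beta$, where $\psi\in X^2$ and $\psi(0,0)=0$. Its equation defines a map of $(\psi,\beta,\varepsilon)$ with values in $X^0$. This map is of class $C^2$, with bounds independent of $e$, because $\partial_z$ is a multiple of the time derivative. Its derivative in $(\psi,\beta)$ at the origin is $(\psi,\beta)\mapsto L\psi+\beta\varphi$. By the proof of Lemma \ref{fred} and Schauder estimates, this operator has an inverse which is bounded uniformly in $e$. (The solution tends to $0$ as $|z|\to+\infty$ when the right-hand side does, by the maximum principle in $\{|z|>M\}$.)

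The implicit function theorem gives a solution of size $O(|\varepsilon|)$, for all $\varepsilon$ in an interval independent of $e$. The maximum principle gives $0<\Phi+\psi<1$. Hypothesis \ref{H1} thus holds for small $\varepsilon$, and the profiles and the speeds converge as $\varepsilon\to0$, uniformly in $e$. By interpolation, the profiles converge in $C_b^\infty$.

The compactness argument of Lemma \ref{fred} then gives estimates which are uniform in $\varepsilon$, so that the solutions of \eqref{cell} are continuous at $\varepsilon=0$. By the proof of Lemma \ref{smooth}, $\nabla c^*$ and $D^2c^*$ are obtained by solving \eqref{cell} twice. Hence $D^2c^*_\varepsilon\to D^2c^*_0$ uniformly on $\Sph$, and Hypothesis \ref{H2} persists.
\end{proof}

\end{document}
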